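# Semi-bounded and Closable Quadratic Forms for Unitaries at the Boundary without a Gap

Claude

*Autonomous unpublished manuscript*

## Summary

A unitary operator $U$ at the boundary of a compact Riemannian manifold determines a quadratic form $Q_U$ for the Laplace–Beltrami operator. This form is known to be semi-bounded and closable if $U$ has a gap at $-1$ and is admissible. We show that a gap on one side of $-1$ is the weakest spectral condition that gives this conclusion.

For $C^1$ unitaries that act pointwise on finitely many identified sheets of the boundary we remove both hypotheses. We give a necessary and sufficient condition for $Q_U$ to be semi-bounded and closed, and we prove that $Q_U$ is closable whenever it is semi-bounded. In dimension two, or for a single sheet, semi-boundedness is equivalent to the one-sided gap. The closability statement is false in every Hölder class $C^\alpha$ with $\alpha<1$.

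## 1. Introduction

The aim of this article is to decide when a unitary at the boundary defines a semi-bounded, closable form, and hence a Hamiltonian for a particle confined to a manifold $\Omega$.

Asorey, Ibort and Marmo [2] proposed to write boundary conditions as
$$\varphi-i\dot\varphi=U(\varphi+i\dot\varphi),$$
where $\varphi$ is the trace of a function $\Phi$, $\dot\varphi$ is its outer normal derivative and $U$ is unitary on $L^2(\partial\Omega)$. If $A_U$ is the Cayley transform of $U$, the corresponding energy is
$$Q_U(\Phi)=\|\nabla\Phi\|^2-\langle\varphi,A_U\varphi\rangle .$$
Pérez-Pardo [18, Section 3.2] proved that $Q_U$ is semi-bounded if $U$ has a *gap*, that is, if $-1$ is not an accumulation point of $\sigma(U)$. He proved that it is closable if $U$ is also *admissible*, that is, if $A_U$ is bounded on the Sobolev space of order $1/2$. See also his paper with Ibort and Lledó [12].

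Other sufficient conditions, which limit the size of the boundary operator, are due to Gesztesy and Mitrea [10], Behrndt, Langer, Lotoreichik and Rohleder [3], and Behrndt and Schlosser [4]. Maz'ya and Verbitsky [15] characterised the scalar potentials that are form bounded on that Sobolev space. Grubb [11] and Facchi, Garnero and Ligabò [8] parametrise all self-adjoint extensions, but they use regularised boundary values, so their parameter is not $U$.

The closest results on the failure of the gap are those of Berry and Dennis [5], Marletta and Rozenblum [14], and Nazarov and Popoff [17]. They treat planar scalar problems in which $U$ reaches $-1$ at an isolated point, to first order, and find forms that are not semi-bounded.

We first consider arbitrary unitaries. Theorem 3.2 shows that a gap on one side of $-1$ makes $Q_U$ semi-bounded and closed, and that no weaker condition on the spectrum does so. The positive half is a routine perturbation argument in the spirit of [3, 10], and we claim no novelty for it.

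To go further one must know how $U$ acts on the boundary. We study *local* unitaries, which include Robin, periodic and quasi-periodic conditions and their matrix versions. Let $s_U$ be the supremum of the couplings $s$ for which the form with $sA_U$ in place of $A_U$ is semi-bounded. Our main result, Theorem 4.10, says the following for local unitaries of class $C^1$.

* The number $s_U$ is the infimum of the critical couplings of explicit half-space problems, built from $U$ and its first derivatives.
* The form $Q_U$ is semi-bounded and closed if and only if $s_U>1$. It is closable whenever it is semi-bounded.
* One has $s_U>0$ if and only if the gap fails at most in codimension two, in a precise quantitative sense.
* If $\dim\Omega=2$, or if there is one sheet, the one-sided gap is necessary and sufficient for semi-boundedness.

One might hope that semi-boundedness implies closability for every local unitary. Theorem 5.4 disproves this with a Hölder continuous quasi-periodic condition.

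Expressing a lower bound through model problems is an idea that goes back to Melin [16]; for Robin problems at corners see Bruneau and Popoff [6]. Our counterexample uses the factorisation and zero modes of Aharonov and Casher [1], extended to measure-valued magnetic fields by Erdős and Vougalter [7].

The article is organised as follows. Section 2 contains preliminaries. Section 3 introduces the forms, the local unitaries and the model problems. Section 4 proves the main theorem. Section 5 gives examples that show its sharpness.

## 2. Preliminaries

Throughout, $\Omega$ is a smooth compact Riemannian manifold of dimension $n\ge2$ with non-empty boundary, and $d=n-1$. We write $\mathcal H^k$ for Sobolev spaces, $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_1$ for the $\mathcal H^1$ norm. Semi-bounded means bounded below. For quadratic forms we refer to [13, Chapter VI].

The trace maps $\mathcal H^1(\Omega)$ onto $\mathcal H^{1/2}(\partial\Omega)$, has a bounded right inverse and is compact into $L^2(\partial\Omega)$. For each $\epsilon>0$,
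$$\|\varphi\|^2\le\epsilon\|\nabla\Phi\|^2+C_\epsilon\|\Phi\|^2. \tag{2.1}$$

**Lemma 2.1.** *A semi-bounded form $Q$ is closable if and only if $Q(\Psi,\Phi_k)\to0$ for every $\Psi$ in its domain whenever $\|\Phi_k\|\to0$ and $Q(\Phi_k)$ is bounded.*

*Proof.* If $Q$ is closable, such a sequence is bounded in the domain of the closure and its only weak limit point is $0$. Conversely, let $\Phi_k$ also be Cauchy in the form norm. Its limit in the abstract completion is orthogonal to the domain of $Q$, so it is zero. ∎

The next lemma is an inequality of Fefferman–Phong type [9]. We include a short proof.

**Lemma 2.2.** *Let $V\ge0$ be measurable on $\partial\Omega$ and suppose that*
$$\operatorname{vol}\bigl(\{V>1/t\}\cap B(x,r)\bigr)\le Ct^2r^{d-2},\qquad x\in\partial\Omega,\quad 0<t\le r\le1 .$$
*Then $\int_{\partial\Omega}V|\varphi|^2\le C'\|\Phi\|_1^2$.*

*Proof.* By a partition of unity it suffices to bound $\int V|f|^2$ by $C\|f\|_{\mathcal H^{1/2}(\mathbb R^d)}^2$. Put $F_j=\{V>2^j\}$, so that $V\le1+\sum_{j\ge0}2^{j+1}1_{F_j}$. Take a Littlewood–Paley decomposition $f=\sum_{k\ge0}f_k$. Then $f_k=\phi_k*f_k$, where $\phi_k=2^{kd}\phi(2^k\cdot)$ and $\phi$ is a fixed Schwartz function.

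For $k\le j$, a covering by balls of radius $2^{-k}$ gives $\sup_z\int_{F_j}|\phi_k(x-z)|\,dx\le C4^{k-j}$. By the Cauchy–Schwarz inequality, $\|f_k\|_{L^2(F_j)}\le C2^{k-j}\|f_k\|$. Using the trivial bound for $k>j$, we get
$$2^{j/2}\|f\|_{L^2(F_j)}\le C\sum_k2^{-|j-k|/2}\,2^{k/2}\|f_k\| .$$
Young's inequality for sequences finishes the proof. ∎

## 3. Quadratic forms associated to unitaries at the boundary

In this section we define the form of an arbitrary unitary, settle what its spectrum can decide, and introduce the model problems.

### 3.1. Unitaries with a one-sided gap

Let $U$ be unitary on $L^2(\partial\Omega)$. The operator $A=A_U=i(U-1)(U+1)^{-1}$ is self-adjoint in $W=\ker(1+U)^\perp$. The spectral value $-e^{ib}$ of $U$, with $0<b<2\pi$, corresponds to the value $\cot(b/2)$ of $A$. Write $A_\pm$ for the positive and negative parts, and put
$$\mathfrak a_U(\varphi)=\|A_+^{1/2}\varphi\|^2-\|A_-^{1/2}\varphi\|^2,\qquad \varphi\in\mathcal D(|A|^{1/2})\subset W .$$
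For every $g\in L^2(\partial\Omega)$,
$$\mathfrak a_U\bigl((1+U)g\bigr)=\langle g,i(U-U^*)g\rangle. \tag{3.1}$$

**Definition 3.1.** On $\mathcal D_U=\{\Phi\in\mathcal H^1(\Omega):\varphi\in\mathcal D(|A|^{1/2})\}$ we define
$$Q_{U,s}(\Phi)=\|\nabla\Phi\|^2-s\,\mathfrak a_U(\varphi),\qquad Q_U=Q_{U,1}.$$
The **critical coupling** is $s_U=\sup\{s\ge0:Q_{U,s}\text{ is semi-bounded}\}$. We say that $U$ has a **one-sided gap** if $\sigma(U)$ misses an arc $\{-e^{ib}:0<b<\delta\}$. Equivalently, $A$ is bounded above.

When $U$ has a gap, $Q_U$ is the form of [12, 18]. The space $\mathcal D_U$ is complete in the norm $\|\Phi\|_U^2=\|\Phi\|_1^2+\||A|^{1/2}\varphi\|^2$. Since
$$Q_{U,s}(\Phi)=(1-s/s')\|\nabla\Phi\|^2+(s/s')\,Q_{U,s'}(\Phi), \tag{3.2}$$
the form $Q_{U,s}$ is semi-bounded for all $0\le s<s_U$.

For $\Phi\in\mathcal H^2_0(\Omega)$ and $\Psi\in\mathcal D_U$ we have $Q_U(\Psi,\Phi)=\langle\Psi,-\Delta\Phi\rangle$. So whenever $Q_U$ is semi-bounded and closable, its closure is represented by a self-adjoint extension of the minimal Laplacian.

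**Theorem 3.2.** *Let $U\ne-1$ be unitary and let $a=\sup\sigma(A_U)$.*

(i) *If $U$ has a one-sided gap, then $Q_U$ is closed and bounded below by the lowest eigenvalue $\mu(a)$ of the Robin problem $\dot\varphi=a\varphi$. No larger bound holds for all unitaries equivalent to $U$.*

(ii) *Otherwise there is a unitary $V$ such that $Q_{VUV^*}$ is not semi-bounded.*

*Proof.* (i) The bound follows from $\mathfrak a_U(\varphi)\le a\|\varphi\|^2$. By (2.1), the form norm is equivalent to $\|\cdot\|_U$, so the form is closed. Let $\Phi$ be a Robin ground state and let $a'<a$. Choose a unitary $V$ that maps a vector of $\mathcal D(A)$ with spectral support in $[a',a]$ to $\varphi$. Then $Q_{VUV^*}(\Phi)\le\mu(a)\|\Phi\|^2+(a-a')\|\varphi\|^2$.

(ii) Choose $\Phi_k\in\mathcal H^1(\Omega)$ whose traces are orthonormal and have an infinite-dimensional orthogonal complement. Choose unit vectors $h_k$ in the spectral subspaces of disjoint bounded intervals for $A$, such that
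$$\langle h_k,Ah_k\rangle\ge\|\nabla\Phi_k\|^2+k\|\Phi_k\|^2 .$$
By leaving out infinitely many such subspaces, we arrange that the $h_k$ also have an infinite-dimensional complement. Then some unitary $V$ satisfies $Vh_k=\varphi_k$ for all $k$, and $Q_{VUV^*}(\Phi_k)\le-k\|\Phi_k\|^2$. ∎

For $U=-1$ the form is the Dirichlet form, which is closed and non-negative.

### 3.2. Local unitaries

Fix a smooth covering $\varpi:\partial\Omega\to X$ with $N$ sheets, and a Riemannian metric on the closed manifold $X$. The identity map gives $N=1$. An identification of two boundary components gives $N=2$. Fix also a collar $\partial\Omega\times[0,y_0]$, where $y$ is the distance to the boundary and $y_0\le1$.

**Definition 3.3.** A unitary is **local** if it commutes with multiplication by $f\circ\varpi$ for every $f\in C(X)$.

Over a small coordinate ball $B\subset X$ the collar consists of $N$ copies of $B\times[0,y_0]$. We represent $\Phi$ there by the vector $u=(w_j^{1/2}\Phi_j)_{j=1}^N$. Here $\Phi_j$ is the restriction to the $j$th copy and $w_j(x)\,dx$ is its boundary measure. In this representation a local unitary is multiplication by a unitary matrix $U(x)$. Regularity of $U$ means regularity of this matrix function.

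We define
$$G_t=\{x\in X:\ U(x)\text{ has an eigenvalue }-e^{ib}\text{ with }0<b<t\}.$$
Let $Z_U$ be the compact set of points that have no neighbourhood on which $A_+(x)$ is essentially bounded. For continuous $U$ we have $Z_U=\bigcap_{t>0}\overline{G_t}$.

A function on $\Omega$ is **invariant** if its trace is constant on the fibres of $\varpi$. If $U$ is local and $\chi_j$ are real invariant Lipschitz functions with $\sum\chi_j^2=1$, the usual IMS localisation formula holds:
$$Q_{U,s}(\Phi)=\sum_jQ_{U,s}(\chi_j\Phi)-\int_\Omega\sum_j|\nabla\chi_j|^2|\Phi|^2. \tag{3.3}$$

A compact set $Z\subset X$ is **polar** if $Z\times\{0\}$ has zero $\mathcal H^1$-capacity in $X\times[0,y_0]$. In that case there are invariant Lipschitz functions $0\le\eta_k\le1$, equal to $1$ near $\varpi^{-1}Z$, with $\|\eta_k\|_1\to0$. If the $t$-neighbourhood of $Z$ has volume $O(t^2)$, then $Z$ is polar, because a cut-off at distance $t$ has $\|\eta\|_1^2=O(t)$.

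### 3.3. Tangent boundary conditions

A **chart** is a ball $B$ as above on which $U$ is $C^1$, together with a real number $c$ that is not an eigenvalue of $A(x)$ for any $x\in B$. Such a number exists when $B$ is small. The matrix
$$H=(1+U)\bigl(i(U-1)-c(1+U)\bigr)^{-1}$$
is Hermitian and $C^1$. It vanishes on $\ker(1+U(x))$ and equals $(A(x)-c)^{-1}$ on the orthogonal complement. If $U$ is $C^1$ on $X$, we fix finitely many charts that cover $X$.

Let $x_k\to x_*\in B$ and $r_k\downarrow0$. After passing to a subsequence,
$$\bigl(r_k^{-1}H(x_k)+i\bigr)^{-1}\longrightarrow(H_0+i)^{-1}\Pi,$$
where $\Pi$ is an orthogonal projection and $H_0$ is Hermitian on $\operatorname{ran}\Pi$.

**Definition 3.4.** The **tangent** $\tau$ defined by these sequences consists of $x_*$, $\Pi$ and the affine pencil
$$\mathcal L(x)=H_0+\Pi\,\bigl(H'(x_*)x\bigr)\,\Pi,\qquad x\in\mathbb R^d,$$
acting on $\operatorname{ran}\Pi$. Its unitary is $U_\tau(x)=1-2i(\mathcal L(x)+i)^{-1}\Pi$.

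Thus $U_\tau$ imposes Neumann conditions on $\ker\Pi$ and Dirichlet conditions on $\ker\mathcal L(x)$. On the remaining subspace its Cayley transform $A_\tau$ equals $\mathcal L(x)^{-1}$. We write $\mathfrak a_\tau$ for its boundary form.

Let $\mathcal D_\tau$ be the space of $u\in\mathcal H^1(\mathbb R^d\times\mathbb R_+;\mathbb C^N)$ with bounded support and trace in $\mathcal D(|A_\tau|^{1/2})$. Put $\mathcal E_\tau(u)=\sum_j\int|\nabla u_j|_j^2\,dx\,dy$, where $|\cdot|_j$ is the metric of $\Omega$ frozen at the $j$th point over $x_*$. Boundary forms applied to $u$ act on its trace. Define
$$s(\tau)=\sup\{s\ge0:\ \mathcal E_\tau(u)\ge s\,\mathfrak a_\tau(u)\text{ for all }u\in\mathcal D_\tau\}.$$

Finally, set
$$H_k(x)=r_k^{-1}H(x_k+r_kx),\qquad U_k=1-2i(H_k+i)^{-1}.$$
The Cayley transform of $U_k$ is $r_k(A(x_k+r_kx)-c)$. Let $u_k$ be bounded in $\mathcal H^1$, supported in a fixed bounded set, and with trace in the domain of $\mathfrak a_{U_k}$. Let $\Phi_k$ be represented by $u_k((x-x_k)/r_k,\,y/r_k)$. A change of variables gives
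$$r_k^{2-n}Q_{U,s}(\Phi_k)=\mathcal E_\tau(u_k)-s\,\mathfrak a_{U_k}(u_k)+o(1),\qquad r_k^{2-n}\|\Phi_k\|^2=o(1). \tag{3.4}$$

## 4. Closable and semi-bounded quadratic forms

In this section $U$ is local. Subsections 4.1 and 4.2 take place in a single chart $B$ and need no regularity outside it.

### 4.1. Blow-up at the boundary

**Lemma 4.1.** *$U_k\to U_\tau$ in $C^1_{\rm loc}(\mathbb R^d)$.*

*Proof.* The functions $D_k=H_k-H_k(0)$ converge in $C^1_{\rm loc}$ to $D(x)=H'(x_*)x$. Put $R_k=(H_k+i)^{-1}$ and $R_0=(H_0+i)^{-1}\Pi$. The resolvent identity reads $R_k\,(1+D_kR_k(0))=R_k(0)$.

The matrix $1+DR_0$ is block triangular with respect to $\Pi$. Its diagonal blocks are $(\mathcal L+i)(H_0+i)^{-1}$ and $1$, so it is invertible. Hence $R_k\to R_0(1+DR_0)^{-1}=(\mathcal L+i)^{-1}\Pi$ in $C^1_{\rm loc}$. ∎

**Lemma 4.2.** *The functions whose trace is $(1+U_\tau)g$, with $g\in\mathcal H^{1/2}$ compactly supported, are dense in $\mathcal D_\tau$ for the norm $\|\cdot\|_{U_\tau}$.*

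*Proof.* Let $u\in\mathcal D_\tau$ have trace $f$, and put $T_\epsilon=\epsilon(1+\epsilon+U_\tau)^{-1}$. Then $\|T_\epsilon\|\le1$ and $f-T_\epsilon f=(1+U_\tau)\,\epsilon^{-1}T_\epsilon f$. This has the required form because $U_\tau$ is Lipschitz. By dominated convergence, $(1+|A_\tau|)^{1/2}T_\epsilon f\to0$ in $L^2$.

Let $\xi$ be an eigenvector of $U_\tau(x')$ with eigenvalue $\lambda\ne-1$. Since $|1+\epsilon+\lambda|\ge|1+\lambda|$, the resolvent identity gives
$$|(T_\epsilon(x)-T_\epsilon(x'))\xi|\le C\min\Bigl(1,\frac{|x-x'|}{|1+\lambda|}\Bigr)|\xi| .$$
The square of the right side, integrated against $|x-x'|^{-d-1}dx$, equals $C|\xi|^2/|1+\lambda|$. Expand $f(x')$ in eigenvectors and use $2|1+U_\tau|^{-1}\le1+|A_\tau|$. The double-integral formula for the $\mathcal H^{1/2}$ norm then yields
$$\|T_\epsilon f\|_{\mathcal H^{1/2}}^2\le C\|f\|_{\mathcal H^{1/2}}^2+C\||A_\tau|^{1/2}f\|^2 .$$
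So $T_\epsilon f\to0$ weakly in $\mathcal H^{1/2}$. Subtract from $u$ an extension of $T_\epsilon f$ supported in a fixed bounded set. The resulting functions converge weakly to $u$, and suitable convex combinations converge strongly. ∎

**Proposition 4.3.** *Every tangent satisfies $s(\tau)\ge s_U$.*

*Proof.* Let $Q_{U,s}$ be semi-bounded, and let $u$ have trace $(1+U_\tau)g$ as in Lemma 4.2. By Lemma 4.1, $(1+U_k)g\to(1+U_\tau)g$ in $\mathcal H^{1/2}$. Hence there are $u_k\to u$ in $\mathcal H^1$, with uniformly bounded supports and traces $(1+U_k)g$. By (3.1), $\mathfrak a_{U_k}(u_k)\to\mathfrak a_\tau(u)$. Now (3.4) gives $\mathcal E_\tau(u)\ge s\,\mathfrak a_\tau(u)$, and Lemma 4.2 extends this to $\mathcal D_\tau$. ∎

### 4.2. The set where the gap fails

The test function in the next lemma comes from the separated solutions in [5, 14, 17].

**Lemma 4.4.** *Suppose that $s(\tau)>0$ and $\mathcal L(x)\xi=p(x)\xi$ for all $x$, where $0\ne\xi\in\operatorname{ran}\Pi$ and $p$ is a real affine function. Then $p$ is a non-positive constant.*

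*Proof.* If $p$ is not constant, change coordinates so that $p=x_1$. Testing with $u=v\xi$ gives some $\kappa>0$ such that
$$\int|\nabla v|^2\ge\kappa\int_{y=0}\frac{|v|^2}{p}$$
for all smooth scalar $v$ with compact support disjoint from $\{p=0,\,y=0\}$. If $p$ is a positive constant, dilations of $v$ contradict this inequality.

If $p=x_1$, take polar coordinates $(\rho,\theta)$ in the half-plane of $(x_1,y)$. Put $v=f(\log\rho)e^{-\kappa\theta}$, with $f\in C_c^\infty(\mathbb R)$ real. In these two variables,
$$\int|\nabla v|^2-\kappa\int_{y=0}\frac{v^2}{x_1}=\Bigl(\int_0^\pi e^{-2\kappa\theta}d\theta\Bigr)\int_{\mathbb R}(f'^2-\kappa^2f^2).$$
This is negative for slowly varying $f$. Multiplying by a slowly varying cut-off in the other variables gives a contradiction. ∎

In the next two statements, $K\subset B$ is a closed ball, and we assume that $s(\tau)>0$ for every tangent in $B$.

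**Lemma 4.5.** *There are $c_0,\rho_0>0$ and $M>1$ with the following property. Let $x\in K$ and $0<\rho\le\rho_0$. Suppose that $H(x)$ has an eigenvalue in $(0,\rho]$ and none with modulus in $(\rho,M\rho)$. Let $P$ be its spectral projection for $[-\rho,\rho]$. Then there is a two-dimensional subspace $E\subset\mathbb R^d$ such that*
$$\|P(H'(x)e)P\|\ge c_0|e|,\qquad e\in E .$$

*Proof.* Otherwise there are counterexamples $x_k,\rho_k,P_k$ for $c_0=\rho_0=1/k$ and $M=k$. We may assume that $x_k\to x_*$ and $P_k\to P$. The real linear map $L(e)=P(H'(x_*)e)P$ then has rank at most one.

Suppose that $L=0$. Let $r_k\in(0,\rho_k]$ be an eigenvalue of $H(x_k)$. A subsequence defines a tangent with $\Pi\le P$ for which $H_0$ has the eigenvalue $1$. Its pencil is constant, contrary to Lemma 4.4.

Suppose that $L(e)=p(e)H_1$, with $p\ne0$ linear and $H_1\ne0$ Hermitian. Take $r_k=\sqrt k\,\rho_k$. The resulting tangent has $\Pi=P$, $H_0=0$ and $\mathcal L(x)=p(x)H_1$. An eigenvector of $H_1$ with non-zero eigenvalue contradicts Lemma 4.4. ∎

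**Proposition 4.6.** *For small $t$, the $t$-neighbourhood of $G_t\cap K$ meets each ball of radius $r$ in a set of volume at most $Ct^2r^{d-2}$. If $n=2$ or $N=1$, then $G_t\cap K$ is empty for small $t$.*

*Proof.* Let $t$ be small and $x\in G_t\cap K$. Then $H(x)$ has an eigenvalue in $(0,t]$. There are only $N$ eigenvalues, so one of the numbers $\rho=t,Mt,\dots,M^Nt$ satisfies the hypotheses of Lemma 4.5. Call the corresponding projection $P_x$. It satisfies $\|H(x)P_x\|\le M^Nt$.

If $d=1$ there is no two-dimensional subspace of $\mathbb R^d$. If $N=1$, the map $e\mapsto P_x(H'(x)e)P_x$ has rank at most one. In both cases $x$ cannot exist.

In general, divide $G_t\cap K$ into classes within which $|x-x'|\le\delta$ and $\|P_x-P_{x'}\|\le\delta$. By compactness, the number of classes can be bounded independently of $t$. Fix a class and a point $x_0$ in it. Let $E$ be the subspace that Lemma 4.5 gives at $x_0$, and put $L(e)=P_{x_0}(H'(x_0)e)P_{x_0}$. For $x,x'$ in the class,
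$$\|P_x(H(x)-H(x'))P_{x'}\|\le2M^Nt .$$
The matrix on the left differs from $L(x-x')$ by at most $\omega(\delta)|x-x'|$, where $\omega(\delta)\to0$ as $\delta\to0$, because $H$ is $C^1$. Choose $\delta$ with $\omega(\delta)\le c_0/2$. Then
$$\|L(x-x')\|\le Ct+\tfrac12c_0|x-x'| .$$
With a larger $C$, this also holds for $x,x'$ in the $t$-neighbourhood of the class. If moreover $x-x'\in E$, it forces $|x-x'|\le2Ct/c_0$.

Thus every plane parallel to $E$ meets this neighbourhood in a set of area $O(t^2)$. Fubini's theorem gives the result. ∎

### 4.3. Closability

In this subsection $U(x)$ need only be measurable.

**Lemma 4.7.** *Let $0\le\eta_k\le1$ be invariant functions with $\|\eta_k\|_1\to0$. Then the functions $(1-\eta_k)\Phi$, with $k\in\mathbb N$ and $\Phi\in\mathcal D_U$ bounded, are dense in $(\mathcal D_U,\|\cdot\|_U)$.*

*Proof.* Let $\Phi\in\mathcal D_U$. On the collar, sum $|\Phi|$ over the fibres of $\varpi$ and multiply by a cut-off in $y$ equal to $1$ at $y=0$. Let $m$ be the maximum of this function and $|\Phi|$. Then $m\in\mathcal H^1(\Omega)$ is invariant and $m\ge|\Phi|$.

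The functions $\Phi_l=\min(1,l/m)\Phi$ are bounded and lie in $\mathcal D_U$. They satisfy
$$|\nabla(\Phi-\Phi_l)|\le(|\nabla\Phi|+|\nabla m|)\,1_{\{m>l\}} .$$
By dominated convergence, $\|\Phi-\Phi_l\|_U\to0$. For bounded $\Phi$, the product rule and dominated convergence give $\|\eta_k\Phi\|_U\to0$. ∎

**Theorem 4.8.** *If $U$ is local, $Q_U$ is semi-bounded and $Z_U$ is polar, then $Q_U$ is closable.*

*Proof.* Let $\|\Phi_k\|\to0$, with $Q_U(\Phi_k)$ bounded. We must show that $Q_U(\Psi,\Phi_k)\to0$ for every $\Psi\in\mathcal D_U$. By the Cauchy–Schwarz inequality in the form norm and Lemma 4.7, we may assume that $\Psi$ vanishes near $\varpi^{-1}Z_U$.

Choose real invariant Lipschitz functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ near $\operatorname{supp}\Psi$ and $\chi_1=0$ near $\varpi^{-1}Z_U$. By (3.3) and semi-boundedness, $Q_U(\chi_1\Phi_k)$ is bounded.

Let $U'$ equal $U$ over the support of the trace of $\chi_1$, and $-1$ elsewhere. It has a one-sided gap, so $Q_{U'}$ is closed by Theorem 3.2. Lemma 2.1 gives
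$$Q_U(\Psi,\Phi_k)=Q_{U'}(\Psi,\chi_1\Phi_k)\to0 .\qquad∎$$

### 4.4. The critical coupling

**Proposition 4.9.** *If $U$ is of class $C^1$, then $s_U\ge\inf_\tau s(\tau)$.*

*Proof.* We may assume that the infimum is positive. Let $0<s<s'<\inf_\tau s(\tau)$. By Proposition 4.6 the set $Z_U$ is polar.

(a) *A Hardy inequality.* Define the Lipschitz function
$$\varrho(x)=\min\Bigl(1,\ \inf_{0<t<1}\bigl(t+\operatorname{dist}(x,G_t)\bigr)\Bigr).$$
It vanishes exactly on $Z_U$, and $A(x)\le2/\varrho(x)$. The set $\{\varrho<t\}$ lies in the $t$-neighbourhood of $G_t$. So Proposition 4.6 and Lemma 2.2 give $\int|\varphi|^2/(\varrho\circ\varpi)\le C\|\Phi\|_1^2$.

Put $\hat\varrho=\min(\varrho\circ\varpi+y,\,y_0)$ on the collar and $\hat\varrho=y_0$ elsewhere. The one-dimensional Hardy inequality implies
$$\int_0^{y_0}\frac{|v|^2}{(\varrho+y)^2}\,dy\le\frac{2|v(0)|^2}{\varrho}+8\int_0^{y_0}|v'|^2dy .$$
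Therefore
$$\int_\Omega|\Phi|^2\hat\varrho^{-2}\le C\|\Phi\|_1^2. \tag{4.1}$$

(b) *Functions with small support.* Fix $R'$. We claim that for all small $r$ and all $x\in X$ the following holds. If $\Psi\in\mathcal D_U$ is supported in $\varpi^{-1}B(x,R'r)\times[0,R'r]$, and $A\le2/r$ wherever the trace of $\Psi$ is non-zero, then $Q_{U,s'}(\Psi)\ge0$.

Otherwise there are counterexamples with centres $x_k$ and scales $r_k\to0$, and a subsequence defines a tangent $\tau$. Rescale the counterexamples to functions $u_k$ with $\mathcal E_\tau(u_k)=1$ and traces $f_k$. By (3.4),
$$s'\,\mathfrak a_{U_k}(f_k)\ge1+o(1).$$
We may assume that $u_k\to u$ weakly in $\mathcal H^1$, and that $f_k\to f$ in $L^2$ and almost everywhere.

Consider the closed arc $\Gamma=\{-1\}\cup\{-e^{ib}:\cot(b/2)\le3\}$. Define $F:\Gamma\to[0,\infty]$ by $F(-e^{ib})=3-\cot(b/2)$ and $F(-1)=\infty$. This function is continuous. For large $k$ we have $\sigma(U_k(x))\subset\Gamma$ wherever $f_k(x)\ne0$. Hence $\sigma(U_\tau(x))\subset\Gamma$ almost everywhere on $\{f\ne0\}$. Lemma 4.1 and Fatou's lemma, applied to truncations of $F$, give
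$$\int_{\{f\ne0\}}\langle f,F(U_\tau)f\rangle\le\liminf_k\bigl(3\|f_k\|^2-\mathfrak a_{U_k}(f_k)\bigr)\le3\|f\|^2-\frac1{s'} .$$
So $u\in\mathcal D_\tau$ and $s'\mathfrak a_\tau(u)\ge1\ge\mathcal E_\tau(u)$. This contradicts $s(\tau)>s'$.

(c) *Localisation.* Fix $R\ge1$ and put $r_j=e^{-jR}$. Let $\alpha(t)=\cos(\pi t/2)$ on $[-1,1]$ and $\alpha(t)=0$ elsewhere. The functions $\alpha_j=\alpha(j+R^{-1}\log\hat\varrho)$, $j\in\mathbb Z$, satisfy $\sum\alpha_j^2=1$ where $\hat\varrho>0$. Each $\alpha_j$ is supported in $\{r_{j+1}\le\hat\varrho\le r_{j-1}\}$.

Let $j_0$ be large. For $j>j_0$ choose real Lipschitz functions $\beta_{jl}$ on $X$, supported in balls of radius $Rr_{j-1}$, with
$$\sum_l\beta_{jl}^2=1,\qquad\sum_l|\nabla\beta_{jl}|^2\le C(Rr_{j-1})^{-2}.$$
We use the invariant partition formed by $\chi_0=(\sum_{j\le j_0}\alpha_j^2)^{1/2}$ and $\chi_{jl}=\alpha_j\cdot(\beta_{jl}\circ\varpi)$ for $j>j_0$. The sum of its squared gradients is at most $CR^{-2}\hat\varrho^{-2}$, with $C$ independent of $R$ and $j_0$.

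Let $\Phi\in\mathcal D_U$ vanish near $\varpi^{-1}Z_U$, so that only finitely many pieces are non-zero. Part (b), with $r=r_{j+1}$ and $R'=Re^{2R}$, gives $Q_{U,s'}(\chi_{jl}\Phi)\ge0$ once $j_0$ is large enough in terms of $R$. Over the support of $\chi_0$ the matrix $A$ is bounded above, so (2.1) controls that piece. From (3.3) and (4.1),
$$Q_{U,s'}(\Phi)\ge-CR^{-2}\|\Phi\|_1^2-C_R\|\Phi\|^2 .$$
Lemma 4.7 extends this to $\mathcal D_U$. Taking $R$ large in (3.2) shows that $Q_{U,s}$ is semi-bounded. ∎

We can now prove the main result.

**Theorem 4.10.** *Let $U$ be a local unitary of class $C^1$.*

(i) *$s_U=\inf_\tau s(\tau)$, where $\tau$ runs over the tangents of $U$.*

(ii) *$s_U>0$ if and only if there is a constant $C$ such that*
$$\operatorname{vol}\bigl(G_t\cap B(x,r)\bigr)\le Ct^2r^{n-3},\qquad x\in X,\quad 0<t\le r\le1. \tag{4.2}$$
*Moreover, $s_U=\infty$ if and only if $U$ has a one-sided gap.*

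(iii) *$Q_U$ is semi-bounded and closed if and only if $s_U>1$. Whenever $Q_U$ is semi-bounded, it is closable.*

(iv) *If $n=2$ or $N=1$, then $Q_U$ is semi-bounded if and only if $U$ has a one-sided gap.*

*Proof.* (i) Combine Propositions 4.3 and 4.9.

(ii) If $s_U>0$, Propositions 4.3 and 4.6 give (4.2) for small $t$. For $t$ bounded away from zero it is trivial. Conversely, the function $V(x)=\|A_+(x)\|$ satisfies $\{V>1/t\}\subset G_{2t}$. So (4.2) and Lemma 2.2 give
$$\|A_+^{1/2}\varphi\|^2\le C\|\Phi\|_1^2, \tag{4.3}$$
and hence $s_U>0$.

A one-sided gap gives $s_U=\infty$ by (2.1). If there is no such gap, then in some chart there are points $x_k\to x_*$ at which $H$ has eigenvalues $r_k\downarrow0$. A subsequence defines a tangent with $H_0\xi=\xi$ for some $\xi\ne0$. Take $u$ with trace $\chi\mathcal L\xi$, where $\chi\ne0$ is smooth, real and supported near the origin. Then $\mathfrak a_\tau(u)=\int\chi^2\langle\xi,\mathcal L\xi\rangle>0$. Hence $s_U\le s(\tau)<\infty$.

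(iii) If $s_U>1$, then (3.2) shows that the form norm of $Q_U$ controls $\|\cdot\|_1$. By (4.3) it is equivalent to $\|\cdot\|_U$, so $Q_U$ is closed. Conversely, if $Q_U$ is semi-bounded and closed, these two norms are equivalent by the open mapping theorem. Then $Q_{U,1+\epsilon}$ is semi-bounded for small $\epsilon>0$.

If $Q_U$ is merely semi-bounded, then $s_U\ge1$. By Propositions 4.3 and 4.6 the set $Z_U$ is polar, and Theorem 4.8 applies.

(iv) If $Q_U$ is semi-bounded, Propositions 4.3 and 4.6 show that $G_t$ is empty for small $t$. The converse is Theorem 3.2. ∎

The closability statement extends to piecewise regular conditions, such as those of mixed type.

**Corollary 4.11.** *Let $U$ be local and of class $C^1$ outside a compact polar set $Y$, for instance the $(n-2)$-skeleton of a smooth triangulation of $X$. If $Q_U$ is semi-bounded, then it is closable.*

*Proof.* By Propositions 4.3 and 4.6, $Z_U\setminus Y$ is contained in a countable union of compact polar sets. Capacity is countably subadditive, so $Z_U$ is polar. Apply Theorem 4.8. ∎

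## 5. Examples

The examples in this section show that the exponent in (4.2) is attained, and that the hypotheses of Theorem 4.10 are needed.

**Example 5.1 (A conical point).** Let $\Omega=\mathbb T^2\times[0,1]$ be flat, with its two boundary components lying over $X=\mathbb T^2$. Put
$$A(x)=\kappa(x)\frac{L_0(x)}{|x|^2},\qquad L_0(x)=\begin{pmatrix}0&x_1-ix_2\\x_1+ix_2&0\end{pmatrix},\qquad U(0)=-1 .$$
Here $\kappa$ is real, continuous, supported near the origin and $C^1$ away from it. We require that $\kappa(0)>0$ and that $|x||\nabla\kappa|\to0$ at the origin.

Near the origin we take $c=0$, so $H=L_0/\kappa$ and $U$ is $C^1$. Every tangent with $\Pi\ne0$ is a translate of $L_0/\kappa(0)$. Hence $s_U=s_0/\kappa(0)$, where $s_0$ is the critical coupling of the tangent $\tau_0$ with pencil $L_0$. For small $t$, the set $G_t$ lies in a disc of radius $Ct$ and has volume comparable to $t^2$. Theorem 4.10(ii) gives $0<s_0<\infty$. Thus the one-sided gap is not necessary when $n=3$ and $N=2$.

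Now let $\kappa(0)=s_0$, so that $s_U=1$. If $\kappa$ is constant near the origin, then $Q_U\ge0$ on functions supported near the two points over the origin. By (3.3), $Q_U$ is semi-bounded. It is closable and not closed.

On the other hand, Lemma 4.7 provides $u_k\in\mathcal D_{\tau_0}$, vanishing near the origin, with $\mathcal E_{\tau_0}(u_k)<(s_0+1/k)\,\mathfrak a_{\tau_0}(u_k)$. Shrink them by factors that tend to zero quickly, so that their traces lie in widely separated annuli. We can choose $\kappa=s_0+1/k$ on the $k$th annulus, with $|x||\nabla\kappa|\to0$. For sufficiently fast shrinking the Rayleigh quotients tend to $-\infty$. So the tangents cannot decide semi-boundedness when $s_U=1$.

**Example 5.2 (A Lipschitz unitary).** Take $N=1$ on a large flat cylinder. On one boundary circle let $U=-1$ for $-1\le x\le0$, and let $A=\kappa/x$ for $0<x\le1$. Extend $U$ to a Lipschitz function with $A_+$ bounded elsewhere. Integration along semicircles gives $\int_0^1|\varphi|^2x^{-1}dx\le\pi\|\nabla\Phi\|^2$ on $\mathcal D_U$. So $Q_U$ is semi-bounded for $0<\kappa<1/\pi$, although there is no one-sided gap and (4.2) fails. Thus $C^1$ cannot be replaced by Lipschitz in parts (ii) and (iv) of Theorem 4.10.

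**Example 5.3 (A non-local unitary).** On the unit disc let $Ae^{im\theta}=|m|e^{im\theta}$. Then $Q_U\ge0$, because harmonic extensions minimise the Dirichlet integral. There is no one-sided gap, so locality is needed in part (iv).

Our last example shows that semi-boundedness alone does not imply closability.

**Theorem 5.4.** *For every $n\ge2$ and $0<\alpha<1$ there is a local unitary of class $C^\alpha$, with $N=2$ and on a flat product of a torus with an interval, such that $Q_U$ is non-negative and not closable.*

*Proof.* It suffices to treat $n=2$. On the product with a flat torus, non-negativity follows from Fubini's theorem. Non-closability follows by using functions that are constant in the new variables.

Let $\Omega$ be the torus $\mathbb C/(4\mathbb Z+4i\mathbb Z)$ cut along $X=\mathbb R/4\mathbb Z$. We parametrise $X$ by $[-1,3]$ and write $\varphi_+$ and $\varphi_-$ for the traces from above and below. The form $\mathfrak d(f)=\langle f,-if'\rangle$ is continuous on $\mathcal H^{1/2}(X)$. Integration by parts gives
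$$\|\nabla\Phi\|^2=4\|\bar\partial\Phi\|^2+\mathfrak d(\varphi_+)-\mathfrak d(\varphi_-),\qquad\Phi\in\mathcal H^1(\Omega). \tag{5.1}$$

(a) *Regular measures.* Call a finite positive measure $\mu$ on $X$ regular if $\mu(I)\le C|I|^\epsilon$ for some $\epsilon>0$ and all intervals $I$. Its logarithmic potential is bounded and continuous. By Schur's test, restriction extends to a bounded map $\mathcal H^{1/2}(X)\to L^2(\mu)$.

Put $\omega_\mu(x)=e^{i\mu([-1,x])}$, and suppose that $\mu(X)\in2\pi\mathbb Z$. Then $\omega_\mu\in\mathcal H^{1/2}(X)$, because $|\omega_\mu(x)-\omega_\mu(x')|^2\le C|x-x'|^\epsilon\mu([x,x'])$. For every bounded $f\in\mathcal H^{1/2}(X)$,
$$\mathfrak d(\omega_\mu f)-\mathfrak d(f)=\int|f|^2d\mu. \tag{5.2}$$
For smooth $f$ this is the product rule for continuous functions of bounded variation. In general, take the Fejér means $f_k$ of $f$. They converge to $f$ in $\mathcal H^{1/2}$, and boundedly almost everywhere. Hence $\omega_\mu f_k\to\omega_\mu f$ in $\mathcal H^{1/2}$, and (5.2) passes to the limit.

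For a regular $\mu$ supported in $[-1,2]$, of any mass, define
$$g_\mu(z)=\exp\Bigl(-\frac1{2\pi}\int\log(z-t)\,d\mu(t)\Bigr),\qquad z\notin\mathbb R,$$
using the principal branch, and multiply it by $e^{i\mu(X)}$ in the upper half-plane. On each half-plane $g_\mu$ is holomorphic, and it is continuous and non-zero up to the real axis. Its boundary values satisfy $(g_\mu)_+=\omega_\mu\,(g_\mu)_-$ on $[-1,2]$. It belongs to $\mathcal H^1$ on bounded parts of each half-plane, since $\mu$ has finite logarithmic energy.

(b) *The unitary.* Choose $p>1$ with $\alpha p<1$, and $0<\lambda\le1/100$ with $2\lambda^{1-\alpha p}<1$. Let $\mathcal K\subset[0,1]$ be the symmetric Cantor set whose level $m\ge0$ consists of $2^m$ intervals of length $\ell_m=\lambda^m$. Its natural probability measure $\nu$ is regular.

For an interval $J$ of level $m$ put
$$x_J=\min J+\ell_m/4,\qquad\epsilon_m=\ell_me^{-4^m}/8,\qquad I_J=(x_J-\epsilon_m,\,x_J+\epsilon_m).$$
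Let $D_J$ be the disc with centre $x_J$ and radius $\ell_m/8$. Its real diameter lies in the middle gap of $J$, so all these discs are disjoint. The function
$$\eta_J(z)=\min\Bigl(1,\ 4^{-m}\log_+\frac{\ell_m}{8|z-x_J|}\Bigr)$$
equals $1$ on $I_J$ and vanishes outside $D_J$. Since $\|\nabla\eta_J\|^2=2\pi4^{-m}$, the series $\sum_J\eta_J$ converges in $\mathcal H^1$.

Let $\Sigma$ be the closed null set formed by $\mathcal K$ and the endpoints of all the $I_J$. On each component $I$ of $X\setminus\Sigma$ put
$$h=c_I\operatorname{dist}(\cdot,\Sigma)^\alpha,\qquad a=1/h,$$
and put $h=0$ on $\Sigma$. The constants $c_I>0$ are chosen as follows.

* On $I_J$ take $c_I=\epsilon_m^{1-\alpha}/(\pi(1-\alpha))$. Then $\mu_J=a1_{I_J}dx$ has mass $2\pi$.
* On the other components inside $[0,1]$ take $c_I=1$.
* On $X\setminus[0,1]$ choose $c_I$ so that $\mu_*=\nu+a1_{X\setminus\bigcup I_J}dx$ has mass in $2\pi\mathbb N$.

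Off the intervals $I_J$ the function $a$ lies in $L^p$, because $\sum2^m\ell_m^{1-\alpha p}<\infty$. Hence $\mu_*$ is finite and regular. Each $\mu_J$ is regular too. The constants $c_I$ are bounded, so $h\in C^\alpha$.

Put $\omega=\omega_{\mu_*}\prod_J\omega_{\mu_J}$; the factor $\omega_{\mu_J}$ equals $1$ outside $I_J$. Let $P(x)$ be the orthogonal projection of $\mathbb C^2$ onto $\mathbb C(\omega(x),1)$, and define
$$U=-1+\frac{4h}{2h+i}\,P .$$
This is unitary, and $A=a/2$ on $\operatorname{ran}P$. Thus $\mathcal D_U$ is defined by $\varphi_+=\omega\varphi_-$ and $\int a|\varphi_-|^2<\infty$, and $\mathfrak a_U(\varphi)=\int a|\varphi_-|^2$.

To check regularity, let $t=|x-x'|$ and let $h_0$ be the minimum of $h$ between $x$ and $x'$. Then $h\le h_0+Ct^\alpha$ on that interval. If $h_0=0$, both $1+U(x)$ and $1+U(x')$ are $O(t^\alpha)$. If $h_0>0$, then $|\omega'|=1/h\le1/h_0$ on the interval, and
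$$\|U(x)-U(x')\|\le Ct^\alpha+C(h_0+t^\alpha)\min(1,t/h_0)\le C't^\alpha .$$
Hence $U\in C^\alpha$.

(c) *Non-negativity.* We claim that
$$Q_U(\Phi)=4\|\bar\partial\Phi\|^2+\int|\varphi_-|^2d\nu,\qquad\Phi\in\mathcal D_U. \tag{5.3}$$
Both sides are continuous in $\|\cdot\|_U$. Apply Lemma 4.7 to the tails of $\sum_J\eta_J$. It allows us to assume that $\Phi$ is bounded and that its traces vanish on all but finitely many $I_J$. Let $\mu$ be the sum of $\mu_*$ and the corresponding finitely many $\mu_J$. Then $\varphi_+=\omega_\mu\varphi_-$, and (5.3) follows from (5.1) and (5.2).

(d) *Non-closability.* Let $g$ be the function associated in (a) to the restriction of $\mu_*$ to $[-1,2]$, and let $\psi_J=g_{\mu_J}$. The measures $\mu_J$ are rescaled copies of one measure of mass $2\pi$. Therefore, for $J$ of level $m$,
$$|\psi_J(z)|\le\frac{C}{|z-x_J|+\epsilon_m},\qquad\psi_J(z)=\frac{1+O(e^{-4^m})}{z-x_J}\quad\text{for }z\notin D_J. \tag{5.4}$$

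Put $\chi=1-\sum_J\eta_J$. Choose a smooth $0\le\zeta\le1$, supported in $(-1,2)\times(-1,1)$ and equal to $1$ near $[0,1]\times[-\frac18,\frac18]$. Define
$$\Psi=\zeta g\chi,\qquad\Phi_m=\zeta g\sum_{J\text{ of level }m}\ell_m\,\psi_J\,(\chi+\eta_J).$$
These functions are bounded and lie in $\mathcal D_U$. Indeed, the term with index $J$ vanishes on every $I_{J'}$ with $J'\ne J$, and elsewhere it has the required jump $\omega_{\mu_*}\omega_{\mu_J}$. The same reasoning applies to $\Psi$. By (5.4),
$$\|\Phi_m\|\le C2^m\ell_m\sqrt{\log(1/\epsilon_m)}\le C(4\lambda)^m\to0 .$$

Let $x\in J$, where $J$ has level $m$. Grouping the other intervals $J'$ of level $m$ by their last common ancestor with $J$, we find
$$\sum_{J'\ne J}\frac{\ell_m}{|x-x_{J'}|}\le\sum_{k\ge1}\frac{2^{k-1}\lambda^k}{1-2\lambda}<\frac1{50}. \tag{5.5}$$
For any $z$, compare with the nearest centre of level $m$. It follows that the sum of $\ell_m/|z-x_J|$, over those $J$ of level $m$ with $z\notin D_J$, is bounded uniformly in $z$ and $m$.

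The functions $g$ and $\psi_J$ are holomorphic, and $\zeta(\chi+\eta_J)=1$ on $D_J$. Hence
$$|\bar\partial\Phi_m|\le C(|\nabla\zeta|+|\nabla\chi|).$$
So $\bar\partial\Phi_m$ is bounded in $L^2$. Since $\Phi_m\to0$, it tends weakly to zero.

The partial sums defining $\chi$ are continuous, equal $1$ on $\mathcal K$ and converge in $\mathcal H^1$. Thus the lower traces of $\Psi$ and $\Phi_m$ in $L^2(\nu)$ are $g_-$ and $g_-F_m$, where $F_m=\sum_J\ell_m\psi_J$ and the sum is over level $m$. The functions $F_m$ are uniformly bounded on $\mathcal K$. By (5.3), $Q_U(\Phi_m)$ is bounded.

The quotient $\ell_m/(x-x_J)$ is at most $-4$ on the left child of $J$, and at most $1/0.74$ on the right child. The two children have equal $\nu$-mass. By (5.4) and (5.5), for large $m$ the $\nu$-average of $\operatorname{Re}F_m$ over each $J$ of level $m$ is at most $-1$. Since $|g|$ is continuous and positive, the polarised form of (5.3) gives
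$$\limsup_{m\to\infty}\operatorname{Re}Q_U(\Psi,\Phi_m)=\limsup_{m\to\infty}\int|g|^2\operatorname{Re}F_m\,d\nu\le-\int|g|^2d\nu<0 .$$
By Lemma 2.1, $Q_U$ is not closable. ∎

In this example $Z_U$ has Hausdorff dimension at most $n-2+\log2/\log(1/\lambda)$, and $\lambda$ can be arbitrarily small. Compact sets of dimension less than $n-2$ are polar, so the dimension threshold in Theorem 4.8 is sharp.

## 6. Conclusions and further work

The one-sided gap is exactly the spectral condition that guarantees a semi-bounded, closed form. For local unitaries of class $C^1$ no gap or admissibility hypothesis is needed. The tangents determine whether the form is semi-bounded and closed, and semi-boundedness always implies closability. At $s_U=1$ first-order data cannot decide semi-boundedness, as Example 5.1 shows.

Two questions remain. Theorems 4.10 and 5.4 place the threshold for closability at one derivative, but we have not decided the case of Lipschitz unitaries. For non-local unitaries we have settled only what can be deduced from the spectrum.

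## References

[1] Y. Aharonov and A. Casher, Ground state of a spin-½ charged particle in a two-dimensional magnetic field, *Phys. Rev. A* **19** (1979), 2461–2462.

[2] M. Asorey, A. Ibort and G. Marmo, Global theory of quantum boundary conditions and topology change, *Int. J. Mod. Phys. A* **20** (2005), 1001–1025.

[3] J. Behrndt, M. Langer, V. Lotoreichik and J. Rohleder, Quasi boundary triples and semibounded self-adjoint extensions, arXiv:1504.03885.

[4] J. Behrndt and P. Schlosser, Quasi boundary triples, self-adjoint extensions, and Robin Laplacians on the half-space, arXiv:1803.06974.

[5] M. V. Berry and M. R. Dennis, Boundary-condition-varying circle billiards and gratings: the Dirichlet singularity, *J. Phys. A* **41** (2008), 135203.

[6] V. Bruneau and N. Popoff, On the negative spectrum of the Robin Laplacian in corner domains, arXiv:1511.08155.

[7] L. Erdős and V. Vougalter, Pauli operator and Aharonov–Casher theorem for measure valued magnetic fields, *Comm. Math. Phys.* **225** (2002), 399–421.

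[8] P. Facchi, G. Garnero and M. Ligabò, Self-adjoint extensions and unitary operators on the boundary, arXiv:1703.04091.

[9] C. Fefferman, The uncertainty principle, *Bull. Amer. Math. Soc.* **9** (1983), 129–206.

[10] F. Gesztesy and M. Mitrea, Nonlocal Robin Laplacians and some remarks on a paper by Filonov on eigenvalue inequalities, arXiv:0812.2047.

[11] G. Grubb, A characterization of the non-local boundary value problems associated with an elliptic operator, *Ann. Scuola Norm. Sup. Pisa* **22** (1968), 425–513.

[12] A. Ibort, F. Lledó and J. M. Pérez-Pardo, Self-adjoint extensions of the Laplace–Beltrami operator and unitaries at the boundary, arXiv:1308.0527.

[13] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1995.

[14] M. Marletta and G. Rozenblum, A Laplace operator with boundary conditions singular at one point, *J. Phys. A* **42** (2009), 125204.

[15] V. Maz'ya and I. Verbitsky, The form boundedness criterion for the relativistic Schrödinger operator, *Ann. Inst. Fourier* **54** (2004), 317–339.

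[16] A. Melin, Lower bounds for pseudo-differential operators, *Ark. Mat.* **9** (1971), 117–140.

[17] S. A. Nazarov and N. Popoff, Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition, arXiv:1711.09654.

[18] J. M. Pérez-Pardo, *On the Theory of Self-Adjoint Extensions of the Laplace–Beltrami Operator, Quadratic Forms and Symmetry*, PhD thesis, Universidad Carlos III de Madrid, 2013, arXiv:1308.2158.
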